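# On the Nonlinear Stability of Orientifold Cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We study the two-dimensional orientifold cosmology with scalar matter, including the full backreaction and the reflections at the orientifolds. Localized perturbations of the contracting phase are measured by their energy with weight $e^{\sigma|x|}$, in units where the surface gravity of the horizon is one. We prove that the bounce is nonlinearly stable if and only if $\sigma>1$. For $\sigma>1$, small data cross the Cauchy horizon, both orientifolds last forever, and the universe re-expands and is future null complete. For $\sigma\leq1$, arbitrarily small smooth data produce a big crunch in which both orientifolds have a finite lifetime.*

## 1. Introduction

Time-dependent orbifolds are among the simplest cosmological backgrounds of string theory. Horowitz and Polchinski [1] argued that many of them are destroyed by a single particle, which collides with its own boosted images. For the orbifold by a boost and a translation, Cornalba, Costa and Kounnas [2] proposed to end spacetime where the orbifold circle becomes null, and to interpret the two boundaries as orientifold planes. The resulting universe contracts, passes through a Cauchy horizon and expands again.

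Cornalba and Costa [3,4] gave two arguments for the stability of this bounce. They solved exactly for one shock wave of conformal matter, and found that the closed timelike curves it creates are removed by the orientifolds. They also showed that a localized, dilaton-coupled test field is regular on the horizon. Burgess et al. [5] instead found a linear instability in related geometries, for waves prescribed at past infinity. To our knowledge these remain the strongest results on the problem. They do not treat colliding matter, or the nonlinear evolution of a field through the horizon and its reflections.

Here we treat the nonlinear problem for both kinds of matter considered in [3]. Section 2 states the results, and Section 3 constructs solutions up to the singular boundaries. In Section 4 we show that *two arbitrarily weak localized pulses can destroy the bounce, even with the orientifolds present*. In Section 5 we show that *the bounce survives every localized perturbation which is small in a weighted energy norm*. The two results meet at the same critical weight.

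Several ingredients are known. The growth of mass in the collision of weak streams near a Cauchy horizon is mass inflation [6]. The closest analogue of our instability is the two-shell crunch found by Harlow and Zhao [7] in a two-dimensional de Sitter model. Our use of mass monotonicity and first singular points follows work on spherical collapse [8], and Moschidis [9] has treated null dust with reflecting boundaries in anti-de Sitter space. The multipliers we use adapt those of Morawetz [10] and of Dafermos and Rodnianski [11].

## 2. The Nonlinear Stability Problem

### 2.1 Field Equations

The action is
$$
S=\int d^2x\sqrt{-g}\,\Big[\Phi R-\frac{2}{\Phi^3}-(\nabla\eta)^2-\Phi(\nabla\Psi)^2\Big].
$$
Write $ds^2=-N\,du\,dv$, with $u$ constant on right-moving rays and $v$ constant on left-moving rays. Subscripts on fields denote derivatives. With $T_{uu}=\eta_u^2+\Phi\Psi_u^2$ and $T_{vv}=\eta_v^2+\Phi\Psi_v^2$, the equations are
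$$
\Phi_{uv}=\frac{N}{2\Phi^3},\qquad (\log N)_{uv}=-\frac{3N}{2\Phi^4}-\Psi_u\Psi_v, \tag{1}
$$
$$
\Big(\frac{\Phi_u}{N}\Big)_u=-\frac{T_{uu}}{N},\qquad \Big(\frac{\Phi_v}{N}\Big)_v=-\frac{T_{vv}}{N}, \tag{2}
$$
$$
\eta_{uv}=0,\qquad 2\Phi\Psi_{uv}+\Phi_u\Psi_v+\Phi_v\Psi_u=0. \tag{3}
$$
By (2), $\Phi$ is a concave function of the affine parameter along every light ray. By (3), $\partial_vT_{uu}=-\Phi_u\Psi_u\Psi_v$ and $\partial_uT_{vv}=-\Phi_v\Psi_u\Psi_v$.

The mass function and its derivatives are
$$
M=\frac1{\Phi^2}+\frac{4\Phi_u\Phi_v}{N},\qquad M_u=-\frac{4\Phi_v}{N}T_{uu},\qquad M_v=-\frac{4\Phi_u}{N}T_{vv}. \tag{4}
$$
Near the orientifolds the regular variables are $\rho=\Phi^3/3$ and $n=\Phi^2N$. They obey
$$
\rho_{uv}=\frac{nM}{2\Phi},\qquad 4\rho_u\rho_v=n(M\Phi^2-1),\qquad \frac{d\rho}{n}=\frac{d\Phi}{N}. \tag{5}
$$
We call a point *contracting* if $\Phi_u,\Phi_v<0$, *expanding* if $\Phi_u,\Phi_v>0$, and *intermediate* otherwise.

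In vacuum $M$ is constant, and is the parameter called $E$ in [3]. The vacuum has Kruskal coordinates in which
$$
UV=e^{2\sqrt M\Phi}\,\frac{\sqrt M\Phi-1}{\sqrt M\Phi+1}.
$$
The orientifolds lie at $UV=-1$, and $\Phi_U,\Phi_V$ have the signs of $V,U$. Our background is $M=1$.

### 2.2 Localized Data and Reflecting Solutions

Fix $\Phi_0>1$. We give data on the slice $\Sigma=\{\Phi=\Phi_0\}$ of the contracting phase, parametrized by $v=-u=x$, in the gauge $\Phi_u=\Phi_v=-N/2$. *Localized data* consist of a constant $M_L$ and smooth, compactly supported Cauchy data for $\eta$ and $\Psi$. The constraints are solved by
$$
M(x)=M_L+2\int_{-\infty}^x(T_{vv}-T_{uu})\,dx',\qquad N=M-\Phi_0^{-2},
$$
and they then fix the normal derivative of $N$. We require $N>0$ and set $M_R=M(+\infty)$. The size of the perturbation is
$$
\varepsilon_\sigma=|M_L-1|+\int_\Sigma (T_{uu}+T_{vv})\,e^{\sigma|x|}\,dx. \tag{6}
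$$
In this gauge a vacuum has surface gravity $M^{3/2}$.

Outside the causal future of the support, spacetime is the vacuum of mass $M_L$ or $M_R$, including its orientifold. Let $\Gamma$ consist of a large interval of $\Sigma$ and the two light rays joining its ends to the orientifolds. If we label rays on $\Gamma$ and carry the labels through reflections, the future of $\Gamma$ lies in a strip $0\le v-u\le1$. We use these labels or those of $\Sigma$, as convenient.

A *solution* is defined on a relatively open part $\mathcal D$ of this strip which contains the past of each of its points, down to $\Gamma$. We require the following.

- In the interior, $N>0$ is continuous and $\Phi>0$ is $C^1$. The matter derivatives are locally uniformly square integrable along null segments, and (1)–(3) hold in integrated form.
- Up to the edges, $\rho$ is $C^1$, and $n>0$ and $M$ are continuous. On the edges $\rho=0$, and $M$ equals $M_L$ or $M_R$.
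- Each scalar obeys a Dirichlet or a Neumann condition on each edge. For $\Psi$ this is meant weakly, with the norm (10) below locally finite.

Time on an orientifold is measured by $d\tau=|\rho_v|\,dv$. This is half the proper time of the metric $\Phi^2ds^2$.

Maximal solutions exist by Zorn's lemma. We do not prove uniqueness at the reflections, and our results hold for every maximal solution.

One monotonicity property will be used throughout:
$$
M\ge M_L\ \text{ if }\ \Phi_u\le0\le\Phi_v,\qquad M\ge M_R\ \text{ if }\ \Phi_v\le0\le\Phi_u. \tag{7}
$$
To prove the first inequality, follow the right-moving ray into the past. Both signs persist by (1) and (2), and $M$ does not increase by (4). The ray cannot reach $\Sigma$, where $\Phi_v<0$, so it reaches the left orientifold or the left vacuum. The second inequality is symmetric. At contracting and expanding points $M>\Phi^{-2}$, so $M>0$ everywhere.

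It follows that
$$
\Phi\le\Phi_0\quad\text{and}\quad M\ge\min_\Sigma M\qquad\text{at every non-expanding point.} \tag{8}
$$
At intermediate points this comes from (7) and $M\le\Phi^{-2}$. From a contracting point, follow a ray back to $\Sigma$ or to an intermediate point. Along the way $\Phi$ increases and $M$ does not.

### 2.3 The Results

We shall prove the following two statements.

1. *Let $\sigma\le1$. There are localized data with $\Psi=0$ and arbitrarily small $\varepsilon_\sigma$ for which every maximal solution ends in a crunch. That is, $\Phi\le\Phi_0$ at all later times, both orientifolds end at finite $\tau$, and $M$ is unbounded.*

2. *Let $\sigma>1$. There are $\varepsilon_*>0$ and $C$, depending only on $\sigma$ and $\Phi_0$, such that every maximal solution with localized data and $\varepsilon_\sigma\le\varepsilon_*$ has the following properties.*
   - *$M\le1+C\varepsilon_\sigma$ everywhere, and $M\ge1-C\varepsilon_\sigma$ at every non-expanding point.*
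   - *Both orientifolds last for infinite $\tau$.*
   - *There is a point whose entire future is expanding, and $\Phi$ is unbounded in that future.*
   - *Every light ray is reflected finitely often and is then future complete.*

The constants in the second statement do not depend on the support of the data.

## 3. Evolution up to the Orientifolds

A *first singular point* is a point $z\notin\mathcal D$ of the strip whose causal past, apart from $z$, lies in $\mathcal D$. Every point outside $\mathcal D$ has one in its causal past, as one sees by minimizing $u+v$. This section proves a continuation criterion.

*Let $z$ be a first singular point of a maximal solution, and let $M$ be bounded in its past. If $z$ is interior, then $\Phi$ is unbounded in its past. If $z$ lies on an orientifold, then $\tau\to\infty$ at $z$.*

### 3.1 The Interior

With $P=\sqrt\Phi\,\Psi_u$ and $Q=\sqrt\Phi\,\Psi_v$, the scalar equation reads
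$$
P_v=-\frac{\Phi_u}{2\Phi}Q,\qquad Q_u=-\frac{\Phi_v}{2\Phi}P. \tag{9}
$$
Give data on two crossing null segments and integrate (1) and (9) along null lines. Measure $\Phi,\Phi_u,\Phi_v,\log N$ in the sup norm, and the matter by the $L^2$ norms of $\bar P(u)=\sup_v|P|$ and $\bar Q(v)=\sup_u|Q|$. The only term quadratic in matter obeys $\iint|\Psi_u\Psi_v|\le C\int\bar P\int\bar Q$, so the iteration contracts on a small rectangle.

The constraints propagate. Indeed, with affine parameters on the initial segments, (1) and (3) give $\partial_v[\Phi_{uu}-(\log N)_u\Phi_u+T_{uu}]=0$. We obtain existence, uniqueness and Lipschitz dependence, on a rectangle whose size depends only on the norms of the data and on a lower bound for $\Phi$.

Now let $z$ be an interior first singular point, and suppose that $\Phi$ lies between positive constants on a rectangle with top $z$. By (1), $\iint N<\infty$. Hence $\sup_v|\Phi_u|$ and $\sup_u|\Phi_v|$ are integrable. After shrinking the rectangle their integrals are small, and (9) then bounds $\int\bar P+\int\bar Q$. Equation (1) now bounds $\log N$, $\Phi_u$ and $\Phi_v$, and (9) bounds $\bar P,\bar Q$ in $L^2$. The solution extends past $z$, a contradiction.

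Finally, a bound on $M$ keeps $\Phi$ away from zero. If the minimum of $\Phi$ over a closed rectangle is not on its past edges, then $\Phi_u,\Phi_v\le0$ there, and so $\Phi^{-2}\le M$. This proves the interior half of the criterion.

### 3.2 Linear Waves near an Orientifold

Work on the triangle $\Delta=\{0\le u\le v\le\delta\}$. Put $r=v-u$, and now let $P=r^{1/6}\Psi_u$ and $Q=r^{1/6}\Psi_v$. The model equation
$$
\Psi_{uv}+\frac{\Psi_u-\Psi_v}{6r}=r^{-1/6}F
$$
is equivalent to $P_v=Q/(6r)+F$ and $Q_u=-P/(6r)+F$. It implies
$$
(P^2)_v+(Q^2)_u=2F(P+Q),
$$
$$
(r^{1/2}P^2)_v-(r^{1/2}Q^2)_u=r^{-1/2}\Big[\tfrac12(P^2+Q^2)+\tfrac23PQ\Big]+2r^{1/2}F(P-Q).
$$
The square bracket is at least $(P^2+Q^2)/6$. Define
$$
\|\Psi\|^2=\sup_v\int P^2du+\sup_u\int Q^2dv+\delta^{-1/2}\iint r^{-1/2}(P^2+Q^2). \tag{10}
$$
If there are no boundary terms at $r=0$, the two identities and the Cauchy–Schwarz inequality give
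$$
\|\Psi\|^2\le C\int Q^2(0,v)\,dv+C\delta^{1/2}\iint r^{1/2}F^2. \tag{11}
$$

To construct solutions, put $t=u+v$. The operator becomes $\partial_t^2-r^{-1/3}\partial_rr^{1/3}\partial_r$, and its spatial part is self-adjoint on $L^2(r^{1/3}dr)$ with either boundary condition. Take first $Q(0,\cdot)$ and $F$ smooth and supported away from $r=0$. Subtract a smooth function which matches the data and solves the equation to high order on $u=0$, and apply Duhamel's formula.

The resulting solution and its time derivative lie in the domain of the spatial operator. Therefore $P,Q=O(r^{-1/6})$ and $P^2-Q^2\to0$ at $r=0$, so the boundary terms vanish. By density, (11) gives the unique weak solution whenever its right side is finite. This solution has no energy flux through $r=0$, and its traces on null lines vary continuously in $L^2$.

### 3.3 Including the Backreaction

Near the left orientifold, label both families of rays by $\tau$. Set
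$$
\lambda=\rho_v,\qquad \nu=-\rho_u,\qquad Z=1-M\Phi^2,\qquad G=\frac{2M}{\Phi Z},\qquad a=\frac{T_{uu}}\nu,\qquad b=\frac{T_{vv}}\lambda .
$$
Where $Z>0$ we have $n=4\lambda\nu/Z$, and the gravitational equations are equivalent to
$$
\log\lambda=-\int_u^v\nu G\,du',\qquad \log\nu=-\int_u^v\lambda G\,dv',\qquad \rho=\int_u^v\lambda\,dv', \tag{12}
$$
$$
M_v=Zb,\qquad M_u=-Za. \tag{13}
$$
The second equation in (1) follows by differentiating (2), because $\Phi_u\neq0$.

Give the matter fields on $u=0$ as functions of $\rho$, with $M\le M_*$ and $Z\ge\frac12$ there. By (13), $\int(\eta_\rho^2+\Phi\Psi_\rho^2)\,d\rho\le2M_*$. Let $B$ be a large fixed multiple of $M_*$, and take $B\delta^{2/3}$ small. We define a map $M\mapsto\tilde M$ on the closed convex set $\mathcal K=\{M\in L^1(\Delta):0\le M\le B\}$ in three steps.

First solve (12). Since $G=O(Br^{-1/3})$, this is a contraction for $(\log\lambda,\log\nu)$ in the sup norm. It gives $\rho_u=-\nu$ and
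$$
\lambda,\ \nu,\ \rho/r=1+O(Br^{2/3}).
$$

Next solve (3) on this geometry. The field $\eta$ is a free reflected wave. The equation for $\Psi$ is $\Psi_{uv}+(\lambda\Psi_u-\nu\Psi_v)/(6\rho)=0$, which is the model equation with $|F|\le CBr^{-1/3}(|P|+|Q|)$. The last term of (11) is at most $CB^2\delta^{4/3}\|\Psi\|^2$. So there is a unique solution, and $\|\Psi\|^2\le CM_*$ with $C$ independent of $B$. It satisfies $a_v+b_u=G(\lambda a-\nu b)$. Since no flux crosses $r=0$, the function $S=\int_u^vb\,dv'$ obeys
$$
S\le CM_*,\qquad S_u=-a+\int_u^vG(\lambda a-\nu b)\,dv'.
$$

Finally solve $\tilde M_v=\tilde Zb$, where $\tilde Z=1-\tilde M\Phi^2$ and $\tilde M=M_L$ at $r=0$. Then $M_L\le\tilde M\le M_L+S\le B$, so $\tilde M\in\mathcal K$.

To control $\tilde M_u$, put $Y=\tilde M_u+\tilde Za$. Differentiation gives
$$
Y_v=-\Phi^2b\,Y+\Big(\tilde ZG-\frac{2\tilde M}{\Phi}\Big)(\lambda a-\nu b),\qquad Y|_{r=0}=0. \tag{14}
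$$
To justify the boundary value, start the equation for $\tilde M$ on $r=r_0$ with the value $M_L+S$. There $Y=S_u+a+\tilde M\Phi^2(b-a)$. By (10), this tends to zero in $L^1$ along a sequence $r_0\to0$.

The source in (14) is integrable, again by (10). Hence $\tilde M$ is bounded in $W^{1,1}(\Delta)$, and the image of our map is relatively compact in $L^1$.

The map is also continuous. If $M_k\to M$ in $L^1$, pass to a subsequence converging almost everywhere. Each iterate of (12) converges by dominated convergence, and therefore so do $\lambda,\nu,\rho/r$, boundedly and almost everywhere. The initial data, pulled back by the uniformly bi-Lipschitz maps $\rho_k(0,\cdot)$, converge in energy. Estimate (11), applied to the difference of solutions, gives convergence in the norm (10). Thus $\tilde M_k\to\tilde M$ in $L^1$.

Schauder's theorem now gives a fixed point. There the source in (14) vanishes, so $Y=0$ and both equations (13) hold. Since $b(u,\cdot)$ varies continuously in $L^1$, the function $M$ is continuous, and then so are $\lambda$ and $\nu$. We have a solution on $\Delta$.

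It remains to prove the boundary half of the criterion. Suppose that $M\le M_*/2$ in the past of $z$ and that $\tau$ is finite at $z$. Since $\rho_{uv}\ge0$, we have $\rho\le r$, so $Z$ is close to one on a small triangle with top $z$. Apply the construction to a slightly larger triangle with the same initial ray. Restrict $\mathcal K$ to the functions which agree with the given $M$ in the past of $z$.

Each of the three steps has a unique solution and uses only earlier values of $v$, so this closed convex subset is preserved. The fixed point extends the solution past $z$. It agrees with the old solution on the rest of the overlap by interior uniqueness. This contradicts maximality.

## 4. Colliding Pulses and the Big Crunch

In this section $\Psi=0$, and we write $M_+=\max(M_L,M_R)$. We first prove a criterion for collapse, valid for data of any size.

*Let $p$ be a contracting point whose two future light rays reach the orientifolds within $\mathcal D$. Suppose that*
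$$
M\Phi^2\ge4,\qquad M_+\Phi^2\le\tfrac16\qquad\text{at }p. \tag{15}
$$
*Then $\Phi^2<2\Phi(p)^2$ in the future of $p$, and $M$ is unbounded there. After the ray from $p$ arrives, each orientifold lasts for a time at most $\rho(p)$.*

### 4.1 A Monotone Quantity along Reflected Rays

Work in a region where $M_+\Phi^2\le\frac13$. For a future-directed null segment $\gamma$ define
$$
A(\gamma)=\int_\gamma dX_c,\qquad X_c=\log\frac{n}{1-c\Phi^2}.
$$
Here $c=M_L$ where $\Phi$ increases towards the right along $\gamma$, and $c=M_R$ where it decreases towards the right. By concavity, $\Phi$ has at most one rising and one falling part on $\gamma$. Hence
$$
|A(\gamma)-\Delta\log n|\le\log\tfrac32, \tag{16}
$$
where $\Delta\log n$ is the change along $\gamma$. If $\Phi$ falls throughout, then $A(\gamma)\le\Delta\log n$.

We claim that *$A(\gamma)$ does not increase when $\gamma$ is transported to the future along the rays which cross it, reflections included.*

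In the bulk, (1) and (4) give
$$
(X_c)_{uv}=-\frac{N\,(1-3c\Phi^2)(M-c)}{2\Phi^2(1-c\Phi^2)^2}\le0. \tag{17}
$$
Indeed $M\ge c$ at intermediate points by (7), and $M>\Phi^{-2}>c$ elsewhere. The switch in $c$ contributes nothing, because the $c$-dependent part of $dX_c$ vanishes where $d\Phi=0$ along $\gamma$.

For a reflection, take a small triangle with vertices $(s,s)$, $(s,s')$, $(s',s')$ at the left orientifold, and put $X=X_{M_L}$. We must show that
$$
D(s,s')=X(s,s)+X(s',s')-2X(s,s')\le0.
$$
By (13), $M$ is largest at the apex $(s,s')$ on both null sides. On each side, therefore, $\int G\,d\rho\le-\log Z(s,s')$. By (12),
$$
n(s,s')\ge Z(s,s')\sqrt{n(s,s)\,n(s',s')}.
$$
This gives $D\le2\log[(1-M_L\Phi^2)/Z]\le C(M-M_L)\Phi^2$, evaluated at the apex. Since $\eta_v$ is bounded, the right side is $O((s'-s)^{5/3})$.

Now cut the triangle into $k$ equal small triangles along the boundary, and rectangles. The rectangles contribute non-positively to $D$ by (17). The small triangles contribute at most $O(k^{-2/3})$ in total. Letting $k\to\infty$ proves the claim.

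### 4.2 Proof of the Criterion

Use strip coordinates, with $p=(u_0,v_0)$. The left ray from $p$ has $u\in[u_0,v_0]$, and the right ray has $v\in[v_0,u_0+1]$. These intervals form one full period of ray labels. Let $d\Omega(s)$ be the increment of $A$ along the two rays at label $s$, extended periodically, with $\Omega(v_0)=0$.

Any null segment in the future of $p$ can be transported back to these two rays. If its varying coordinate runs from $s_1$ to $s_2$, the claim and (16) give
$$
\Delta\log n\le\Omega(s_2)-\Omega(s_1)+\log\tfrac32. \tag{18}
$$
This holds provided $M_+\Phi^2\le\frac13$ between $p$ and the segment.

Let $\alpha=|\rho_u|/n$ and $\beta=|\rho_v|/n$ at $p$. By (5) and (15), $4\alpha\beta n_p\ge3$. By (2), these ratios do not decrease along the left and right rays respectively. On an orientifold they equal $1/(2\sqrt n)$. If $n_L,n_R$ are the values of $n$ at the ends of the rays, then
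$$
\sqrt{n_L}\le\frac1{2\alpha},\qquad \sqrt{n_R}\le\frac1{2\beta},\qquad \int_{\rm left}n\,du\le\frac{\rho_p}\alpha,\qquad \int_{\rm right}n\,dv\le\frac{\rho_p}\beta .
$$
Set $g(s)=\frac12\sqrt{n_L}\,e^{\Omega(s)}$. Since $\Phi$ falls along both rays,
$$
\frac{g(s+1)}{g(s)}\le\frac{n_Ln_R}{n_p^2}\le\frac19,\qquad
\int_{v_0}^{v_0+1}g\,ds\le\frac{\sqrt{n_L}}{2}\Big(\frac{\rho_p}{\beta n_p}+\frac{n_R\,\rho_p}{\alpha n_p^2}\Big)\le\frac49\rho_p .
$$

The boundary point $(s,s)$ is joined to $(v_0,v_0)$ by $2k(s)$ null segments, where $k(s)=\lceil s-v_0\rceil$. Adding (18) over these segments gives
$$
\frac{d\tau}{ds}=\tfrac12\sqrt{n(s,s)}\le\big(\tfrac32\big)^{k(s)}g(s),\qquad \int_{v_0}^\infty\big(\tfrac32\big)^{k(s)}g(s)\,ds\le\frac45\rho_p. \tag{19}
$$
This bounds the lifetime of the left orientifold. The right one is symmetric.

We still have to verify the condition on $\Phi$. A right-moving ray enters the future of $p$ at $(u,s_0)$, with $s_0=\max(u,v_0)$. At that point $\rho\le\rho_p$, and $\rho_v\le\frac12\sqrt{n(s_0,s_0)}$ because $\rho_{uv}\ge0$. Since $\rho_v/n$ does not increase along the ray, (18) and (19) give
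$$
\rho_v(u,v)\le\big(\tfrac32\big)^{k(v)+1}g(v). \tag{20}
$$
Hence $\rho\le\frac{11}5\rho_p$. This implies $\Phi^2<2\Phi_p^2$, and so $M_+\Phi^2<\frac13$. By continuity, the condition needed for (18) holds throughout the future of $p$ in $\mathcal D$.

If that future contains a first singular point, $M$ is unbounded by Section 3. Otherwise it fills the rest of the strip, and (20) shows that $\Phi\to0$ uniformly as $u\to\infty$. Every ray crossing the strip has a point with $\Phi_v=0$, where $M=\Phi^{-2}$. So $M$ is again unbounded.

### 4.3 Two Weak Pulses

We now construct small data to which the criterion applies. Take $M_L=m$, with $m>1$ as close to one as desired, and put $\kappa=m^{3/2}$. Choose $\varphi\in C_c^\infty(0,1)$ with $\int\varphi'^2=1$. In the labels of $\Sigma$, let
$$
\eta=\sqrt\mu\,\big[\varphi(u-L)+\varphi(v-L)\big],\qquad \mu=Ke^{-\kappa L}.
$$
These are two pulses, near $x=\mp L$, moving towards each other. We have $M_R=m$, and $M=m-2\mu$ between the pulses. For $\sigma\le1$,
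$$
\varepsilon_\sigma\le m-1+2Ke^{1-(\kappa-1)L}.
$$
We fix $K$ large and then send $L\to\infty$, so this is as small as we like. Below, $\asymp$ means equality up to factors independent of $K$ and $L$, once $L$ is large.

The pulses cross in the square $[L,L+1]^2$. By (2), the square and its past are contracting. In the central vacuum, with $t=(u+v)/2$, we have $-\Phi_t=N=m-2\mu-\Phi^{-2}$. Since $\mu L\to0$, the bottom of the square has
$$
N_0\asymp e^{-2\kappa L},\qquad \Phi=m^{-1/2}+o(1).
$$

On the past edges of the square $\Phi^{-2}<M\le m$, so $\Phi=m^{-1/2}+o(1)$ there too. Because $\Phi_{uv}>0$, the same holds in the whole square, which therefore lies in $\mathcal D$ by Section 3.1. On the edge $v=L$ we have $\Phi_v=-N/2$, so (1) gives $(\log N)_u=-\Phi^{-3}$. Thus $N\asymp N_0$ on both past edges. The first equation in (1) gives $\iint N=o(1)$, and the second then gives $N\asymp N_0$ in the square.

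Integrating (2) across the pulses, we find $|\Phi_v|/N\asymp\mu/N_0$ on the edge $v=L+1$, and likewise for $u$. The mass $M_1$ at the top of the square therefore satisfies
$$
M_1-\Phi^{-2}=4N\,\frac{\Phi_u}N\,\frac{\Phi_v}N\asymp\frac{\mu^2}{N_0}\asymp K^2.
$$
Choose $K$ so that $M_1\ge24m$.

The ray $u=L$ continues through the right vacuum and hits the orientifold at some $v=v_B$. Define $u_A$ symmetrically. For $L+1\le v\le v_B$ we have $T_{vv}=0$, so $M$ and $\Phi_v/N$ are independent of $v$. Inside the right-moving pulse, (5) gives
$$
|\rho_u|=\frac{|M\Phi^2-1|}{4|\Phi_v|/N}\le C(1+K^2)\frac{N_0}{\mu}\longrightarrow0.
$$
Hence $\rho(L+1,v_B)=o(1)$. At this point $M\Phi^2<1$ and $\Phi_v<0$, so $\Phi_u>0$.

The rectangle $[L+1,u_A]\times[L+1,v_B]$ is a vacuum of mass $M_1$. We have just seen that its Kruskal coordinate $V$ is positive at $v_B$, and similarly $U$ is positive at $u_A$. Its contracting part thus extends all the way down to $\Phi=M_1^{-1/2}$. Choose a contracting point $p$ in it with $\Phi^2=4/M_1$. Then (15) holds.

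It remains to check that the rays from $p$ reach the orientifolds. Consider the set $u\le u_p$. It has no expanding points, so $\Phi\le\Phi_0$ by (8). For $v\le v_B$ we have $M\le M_1$ by (4). On $v=v_B$ we have $\Phi_u>0$ by (2), and this persists for $v\ge v_B$ by (1). There $M_v\le0$, so $M\le M_1$ in the whole set.

By Section 3, the only possible obstruction is an infinite time $\tau$ on the right orientifold. In that case label $v$ by $\tau$. Then $\rho_u/n=\frac14$ on the orientifold, and (2) gives
$$
n\ge4\rho_u \tag{21}
$$
along the rays leaving it. On the right ray from $p$, beyond $v_B$, the quantity $\rho_u$ is positive and increasing. So $N$ is bounded below, and the ray has infinite affine length. This is impossible for a ray on which $\Phi$ is positive, concave and strictly decreasing.

The left ray is symmetric. The criterion applies at $p$, and *statement 1 is proved*.

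### 4.4 Discussion

Each pulse is a smooth version of the shock wave of [3], which uplifts to light rays on a Horowitz–Polchinski surface. The new effect is their collision. Its squared centre-of-mass energy is of order $\mu^2e^{2\kappa L}$, so a separation of order $\log(1/\mu)$ suffices to trigger the crunch. Excising the closed timelike curves therefore does not by itself protect the bounce.

## 5. Stability of the Bounce

We now restore $\Psi$, fix $\sigma>1$ and write $\varepsilon=\varepsilon_\sigma$. We first control the blueshift near the horizon, then reach the expanding phase, and finally treat the infinite future.

### 5.1 Crossing the Cauchy Horizon

Consider the region $v\le0$, with the label $v$ of $\Sigma$. Its left-moving rays start on $\Sigma$, so $\Phi_u<0$. Define
$$
f=\Phi^{-2}-M,\qquad h=\frac N{2|\Phi_u|},\qquad j=\frac{T_{uu}}{|\Phi_u|}.
$$
Then $h=1$ on $\Sigma$, and (1)–(4) give
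$$
(\log h)_u=-j,\quad \Phi_v=\tfrac12hf,\quad M_u=-fj,\quad M_v=\frac{2T_{vv}}h,\quad j_v=\frac{h}{\Phi^3}j+\Psi_u\Psi_v. \tag{22}
$$

Let $d>0$ be small and $\Lambda$ large. With $y=\Phi-1+d$, set
$$
\chi(\Phi)=\begin{cases}0,&y\le0,\\ y,&0\le y\le2d,\\ y\,e^{\Lambda(y-2d)},&y\ge2d.\end{cases}
$$
We use the current with components
$$
J=2\chi j-M_u=(f+2\chi)j,\qquad I=M_v+\chi T_{vv}\ge0.
$$
Assume provisionally that $|M-1|\le d^2$ and $h\ge1-d^2$ in the past of a given point. Since $\Phi^{-2}-1\ge-2(\Phi-1)$, we have $f+2\chi\ge d$. Also $f\ge-2$. Hence $J$ controls both $j$ and $|f|j$.

We claim that
$$
J_v+I_u\le\sigma J. \tag{23}
$$
For $y<0$ the left side vanishes. For $y>0$, (22) gives
$$
J_v+I_u=h\Big(\chi'f+\frac{2\chi}{\Phi^3}\Big)j+\chi\Big(2-\frac{hf}2\Big)\Psi_u\Psi_v-\chi'|\Phi_u|T_{vv}.
$$
Use $\Phi|\Psi_u\Psi_v|\le(j\,|\Phi_u|T_{vv})^{1/2}$ and complete the square. The result is at most $Hj$, where
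$$
H=h\Big(\chi'f+\frac{2\chi}{\Phi^3}\Big)+\frac{\chi^2(2-hf/2)^2}{4\Phi^2\chi'}.
$$
For $0<y<2d$ we have $\chi'=1$ and $f=O(d)$, so
$$
H=f+2\chi+O(d^2)\le(1+Cd)(f+2\chi).
$$
Fix $d\le\frac14$ with $1+Cd\le\sigma$. This is the only place where $\sigma>1$ is needed.

For $y>2d$ we have $-2\le f\le-d$ and $\chi'\ge\Lambda\chi$. Therefore $H\le\chi\,[h(2-\Lambda d)+9/(4\Lambda)]$, which is negative for large $\Lambda$. This proves (23).

Multiply (23) by $e^{-\sigma v}$ and integrate over the past of the given point. The right-moving future edge contributes with a favourable sign, since $I\ge0$. The orientifold contributes nothing, since $\chi=0$ near it and $M$ is constant on it. On $\Sigma$ we have $J+I\le C(T_{uu}+T_{vv})$. Along the left-moving future edge, therefore,
$$
\int J\,du\le Ce^{\sigma v}\int_{-\infty}^v(T_{uu}+T_{vv})\,e^{-\sigma x}dx\le C\varepsilon .
$$
By (22), this gives
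$$
|M-1|+|\log h|+\int j\,du\le C\varepsilon. \tag{24}
$$
For small $\varepsilon$ this improves the provisional assumption, so (24) holds throughout $\mathcal D\cap\{v\le0\}$.

In this region $\Phi\le\Phi_0$, and on the orientifold $d\tau=\frac12h\,dv$. By Section 3 there is no first singular point with $v\le0$. In particular the ray $v=0$ reaches the left orientifold. The same conclusions hold for $u\le0$.

### 5.2 Reaching the Expanding Phase

Let $(-U_0,-U_0)$ be the Kruskal coordinates of the centre of $\Sigma$ in the background. Put $U_1=1/(2U_0)$. On the square $[-U_0,U_1]^2$ we have $UV\ge-\frac12$, so the background is regular there. At the top vertex $q$ it is expanding, with $\Phi>1$.

In the perturbed solution, label the two rays from the centre of $\Sigma$ so that $\Phi$ is the same function of $U$ or $V$ as in the background. By (24), $N$ differs from its background value by $O(\varepsilon)$ on the past edges of the square. The energy fluxes through these edges are also $O(\varepsilon)$.

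Now apply the Lipschitz dependence of Section 3.1 finitely many times. Matter enters (1) only through $\Psi_u\Psi_v$, which is $O(\varepsilon)$ in $L^1$. So the solution exists on the square, and $\Phi,\Phi_U,\Phi_V,N$ lie within $O(\varepsilon)$ of the background.

Thus $M=1+O(\varepsilon)$ in the whole past of $q$. For small $\varepsilon$ we also have
$$
\Phi_u>0,\qquad \Phi_v>0,\qquad \Phi^2\min(M_L,M_R)>1\qquad\text{at }q. \tag{25}
$$
We call any point satisfying (25) an *escape point*.

### 5.3 Behaviour in the Far Future

The last step needs no smallness. We show that *if a maximal solution has an escape point $q$, then $M$ is bounded by its maximum over the past of $q$, and the last three properties in statement 2 hold.*

Consider the wedge $\mathcal W=\{u\le u_q,\ v\ge v_q\}\cap\mathcal D$. By (2), $\Phi_u>0$ on the left-moving ray arriving at $q$. This ray therefore comes from the right orientifold. By (1), $\Phi_u>0$ throughout $\mathcal W$, and so $M_v\le0$ there.

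By (7), every point of $\mathcal W$ with $M_R\Phi^2>1$ is expanding, and so has $M>\Phi^{-2}$. Label $v$ by the time $\tau$ of the right orientifold. At these points, (5) and (21) give $\rho_{uv}\ge2\Phi_u/\Phi$. Integrating in $u$ from $M_R\Phi^2=1$, we obtain
$$
\rho_v\ge\log(M_R\Phi^2)>0. \tag{26}
$$
In particular $\Phi$ increases along the ray $u=u_q$, which never meets the orientifold. The mirror argument applies to the left wedge. By (1), the whole future of $q$ is then expanding, and by (4) the mass does not increase there.

This proves the bound on $M$. It also shows that every point outside the past of $q$ with $\Phi^2\min(M_L,M_R)>1$ is itself an escape point.

The right orientifold must end at some point $z$ of the strip with $u_z\le u_q$. Every right-moving ray of $\mathcal W$ with $u<u_z$ hits it, so $M_R\Phi^2\le1$ on these rays by (26). Thus $\Phi$ is bounded in the past of $z$. By Section 3 that past contains no interior first singular point. Hence $z$ is itself a first singular point, and $\tau\to\infty$ there. The left orientifold is symmetric. Both end at finite strip coordinate, so every ray is reflected finitely often.

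Finally, let $\gamma$ be a right-moving ray which does not hit an orientifold. It leaves $\mathcal D$ at some point. That point has in its past a first singular point $z'$, with the same value of $v$. There are two cases.

- If $z'$ is interior, then $\Phi$ is unbounded near it. The past of $\gamma$ contains escape points with arbitrarily large $\Phi$, so $\Phi$ is unbounded on $\gamma$. By concavity, $\gamma$ has infinite affine length.
- If $z'$ is the end of the right orientifold, then $\gamma$ exists for all $\tau$. If $\Phi$ is unbounded on it, we argue as before. Otherwise (21) bounds $N$ below, because $\rho_u$ is eventually positive and increasing along $\gamma$. Then $\int N\,d\tau=\infty$.

For the ray $u=u_q$, the dilaton is unbounded in both cases, by (26). Left-moving rays are symmetric. The lower bound on $M$ is (8), and so *statement 2 is proved*.

### 5.4 Discussion

The linear condition of [3], analyticity of the Fourier transform for $|\mathrm{Im}\,p|<1$, corresponds to fields falling off like $e^{-|x|}$. Our estimate is uniform in the support and needs only a bound on the energy with weight $e^{\sigma|x|}$. This corresponds to any fall-off exponent greater than $\frac12$. Section 4 shows that the weight cannot be lowered. Waves prescribed at past null infinity, as in [5], are in general not localized on $\Sigma$, and we make no claim about them.

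## 6. Conclusion

The orientifold bounce is nonlinearly stable in the norm (6) exactly when the exponent $\sigma$ exceeds the surface gravity. Above that value, the linear regularity of the horizon found in [3] extends to a global statement, with backreaction and all reflections included. At or below it, arbitrarily small localized perturbations end both orientifolds in finite time.

The results concern the classical two-dimensional reduction, with the reflecting conditions taken as part of the model. Our crunching data use the conformal field $\eta$, and we have not shown that $\Psi$ alone has the same critical weight. Uniqueness at the reflections remains open, as does the effect of perturbations which depend on the compact directions.

## References

[1] G. T. Horowitz and J. Polchinski, *Instability of spacelike and null orbifold singularities*, hep-th/0206228.

[2] L. Cornalba, M. S. Costa and C. Kounnas, *A resolution of the cosmological singularity with orientifolds*, hep-th/0204261.

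[3] L. Cornalba and M. S. Costa, *On the classical stability of orientifold cosmologies*, hep-th/0302137.

[4] L. Cornalba and M. S. Costa, *Time-dependent orbifolds and string cosmology*, hep-th/0310099.

[5] C. P. Burgess, P. Martineau, F. Quevedo, G. Tasinato and I. Zavala, *Instabilities and particle production in S-brane geometries*, hep-th/0301122.

[6] T. Dray and G. 't Hooft, Commun. Math. Phys. **99** (1985) 613; I. H. Redmount, Prog. Theor. Phys. **73** (1985) 1401; E. Poisson and W. Israel, Phys. Rev. D **41** (1990) 1796.

[7] D. Harlow and Y. Zhao, *Anti-scrambling and euclidean folds from observer correlators in de Sitter space*, arXiv:2607.14215.

[8] M. Dafermos, *Spherically symmetric spacetimes with a trapped surface*, gr-qc/0403032; J. Kommemi, *The global structure of spherically symmetric charged scalar field spacetimes*, arXiv:1107.0949.

[9] G. Moschidis, *The Einstein–null dust system in spherical symmetry with an inner mirror: structure of the maximal development and Cauchy stability*, arXiv:1704.08685.

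[10] C. S. Morawetz, *Time decay for the nonlinear Klein–Gordon equation*, Proc. Roy. Soc. A **306** (1968) 291.

[11] M. Dafermos and I. Rodnianski, *The red-shift effect and radiation decay on black hole spacetimes*, gr-qc/0512119.
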